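\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\XG}{\mathbf{X}_\Gamma}
\newcommand{\CT}{C^\infty_c}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\supp}{supp}
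\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A product formula for Patterson-Sullivan distributions]{A product formula for Patterson-Sullivan distributions of convex-cocompact hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain the Patterson-Sullivan distributions of a convex-cocompact hyperbolic surface from the Wigner distributions by an infinite product of differential operators. This gives a short proof, without stationary phase, of the asymptotic equivalence of the two families due to Delarue and Palmirotta. Their theorem needs a correction: as stated, with the same Sobolev order on both sides, it is false on hyperbolic cylinders. We prove it with a weaker norm on the left-hand side, and we prove its version for test functions without any change.
\end{abstract}

\maketitle

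\section{Introduction}

Let $\XG=\Gamma\backslash\HH$ be a convex-cocompact hyperbolic surface with Laplacian $\Delta\geq0$. The resolvent $(\Delta-s(1-s))^{-1}:\CT(\XG)\to C^\infty(\XG)$ continues meromorphically from $\Re s>\frac12$ to $\C$ \cite{MM87,Bor16}. Its poles are the \emph{quantum resonances}. The \emph{quantum resonant states} at a pole $s$ are the solutions of $\Delta\phi=s(1-s)\phi$ in the range of the residue.

Two resonant states $\phi,\phi'$ determine two distributions on the unit sphere bundle $S\XG$. The \emph{Wigner distribution} is the matrix coefficient $W_{\phi,\phi'}(u)=\langle\Op(u)\phi,\phi'\rangle_{L^2(\XG)}$ in Zelditch's quantization \cite{Zel86}. The \emph{Patterson-Sullivan distribution} $\PS_{\phi,\phi'}$ is an eigendistribution of the geodesic flow, built from the Helgason boundary values $T_\phi,T_{\phi'}\in\mathcal D'(\Sp)$. Both are recalled in Section~\ref{sec:WPS}.

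On compact surfaces, Anantharaman and Zelditch \cite{AZ07,AZ12} showed that the two families agree to leading order at high frequency. Hansen, Hilgert and Schr\"oder \cite{HHS12} treated compact locally symmetric spaces, and Delarue and Palmirotta \cite{DP} convex-cocompact surfaces. All these proofs rest on the method of stationary phase. We replace it by a recursion and the convergence of $\sum n^{-2}$.

The setting is that of \cite{DP}. Fix $C>0$. For $j\in\N$ let $\phi_j,\phi_j'$ be resonant states at resonances
\[
s_j=q_j+ir_j,\qquad s_j'=q_j'-ir_j,\qquad \tfrac12-C\leq q_j,q_j'\leq\tfrac12,\qquad 0<r_j\to\infty .
\]
For $k\in\N_0$, the sequence is called \emph{moderately $H^{-k}$-normalized} if $T_{\phi_j}\otimes\overline T_{\phi_j'}$ lies in $H^{-k}$ of the torus $\TT=\Sp\times\Sp$ and, for some $N_0\in\N_0$,
\begin{equation}\label{eq:moderate}
\norm{T_{\phi_j}\otimes\overline T_{\phi_j'}}_{H^{-k}(\TT)}=\Oh(r_j^{N_0}).
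\end{equation}
For a compact set $\sC\subset S\XG$ and $v\in\mathcal D'(S\XG)$ we write
\[
\norm{v}_{H^{-\ell}_\sC}:=\sup\big\{|v(u)|\;:\;u\in\CT(S\XG),\ \supp u\subset\sC,\ \norm{u}_{H^\ell}\leq1\big\}.
\]

\begin{thm}\label{thm:main}
Assume that the sequence is moderately $H^{-k}$-normalized. Then $W_j:=W_{\phi_j,\phi_j'}$ and $\PS_j:=\PS_{\phi_j,\phi_j'}$ belong to $H^{-k}_{\mathrm{loc}}(S\XG)$. Let $\sC\subset S\XG$ be compact, $N\in\N$, and $\ell=3k+2N_0+2N$. Then, as $j\to\infty$,
\begin{align}
\big\Vert W_j-c\,r_j^{-1/2}\PS_j\big\Vert_{H^{-\ell}_\sC}&=\Oh\big(r_j^{-3/2}\norm{\PS_j}_{H^{-k}_\sC}\big)+\Oh(r_j^{-N}),\label{eq:main1}\\
\big\Vert W_j-c\,r_j^{-1/2}\PS_j\big\Vert_{H^{-\ell}_\sC}&=\Oh\big(r_j^{-1}\norm{W_j}_{H^{-k}_\sC}\big)+\Oh(r_j^{-N}),\label{eq:main2}
\end{align}
where $c=\pi^{-1/2}e^{-i\pi/4}$. In particular, for each $u\in\CT(S\XG)$ supported in $\sC$ and every $N$, both bounds hold for $|W_j(u)-c\,r_j^{-1/2}\PS_j(u)|$.
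\end{thm}

\begin{rem}
The proof gives an exact formula. Let $\phi,\phi'$ belong to non-real resonances $s=q+ir$, $s'=q'-ir$, put $\sigma=\overline{s'}$, and let $X$ and $U$ generate the geodesic and the stable horocycle flow. With Euler's beta function $B$, set
\begin{equation}\label{eq:Dc}
D:=(X+s-\sigma)^2+U^2,\qquad \cc(z):=\tfrac1\pi B\big(\tfrac12,z-\tfrac12\big).
\end{equation}
Then for $r\geq1$ and all $u\in\CT(S\XG)$,
\begin{equation}\label{eq:product}
\cc(\sigma)\,\PS_{\phi,\phi'}(u)=\lim_{M\to\infty}W_{\phi,\phi'}\bigg(\prod_{n=0}^{M}\Big(1-\frac{D}{(2\sigma+2n-1)^2}\Big)u\bigg).
\end{equation}
This explains Theorem~\ref{thm:main}. The operator $D$ does not depend on $r$, the sum $\sum_n|2\sigma+2n-1|^{-2}$ is $\Oh(r^{-1})$, and $\cc(\sigma)\sim c\,r^{-1/2}$.
\end{rem}

\subsection{Differences to earlier work}

\subsubsection{The Sobolev order}\label{sec:order}
Theorem~\ref{thm:main} is not literally \cite[Thm.~1]{DP}. That theorem asserts \eqref{eq:main1} and \eqref{eq:main2} with $\ell=k$ for every $N$, allowing larger compact sets on the right. \emph{In this form it is false.} Proposition~\ref{prop:cylinder} gives a sequence on a hyperbolic cylinder for which both estimates with $\ell=k$ fail, however large $k$ is. For this sequence \eqref{eq:main1} requires $\ell\geq N$, so the linear growth of $\ell$ with $N$ cannot be avoided. The discrepancy comes from the proof of \cite[Thm.~2]{DP}. There the remainders of stationary and non-stationary phase, which cost derivatives of the test function, are used uniformly on the unit ball of $H^k$.

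We retain the hypotheses, the regularity statement, the constant, the rates and the right-hand norms of \cite[Thm.~1]{DP}, as well as the whole statement for test functions in \cite[Rem.~1.2]{DP}. In addition, the compact set need not be enlarged. We do not know whether $\ell=k$ is possible for large $k$ when $\Gamma$ is non-elementary.

\subsubsection{The method}
The proofs in \cite{HHS12,DP} remove a neighbourhood of the diagonal of $\TT$ by non-stationary phase, expand an intertwining operator by stationary phase, and invert the expansion inductively. Here we insert the powers of one positive weight into the integral defining $W_{\phi,\phi'}$. This produces a sequence of distributions which starts at $W_{\phi,\phi'}/\cc(\sigma)$, converges to $\PS_{\phi,\phi'}$, and has summable increments. All integrals are estimated by absolute values, and one inequality gives both \eqref{eq:main1} and \eqref{eq:main2}. No result of \cite{DP} is used.

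Several ingredients are known. The coordinates in Section~\ref{sec:plane} and the case $n=0$ of \eqref{eq:convolution} are due to Anantharaman and Zelditch \cite{AZ07,AZ12}. Inverting a convolution with a power of $1/\cosh$ by an infinite product of differential operators is a classical idea of Hirschman and Widder \cite{HW55}. The operator $X^2+U^2$ appears in Zelditch's formula for the commutator $[\Op(u),\Delta]$ \cite{Zel86}. On regular graphs, Arends and Palmirotta \cite{AP26} relate the two families using sharp cutoffs in the distance to a geodesic, and our weight is a function of the same distance. We are not aware of an earlier appearance of \eqref{eq:product}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:WPS} defines the two distributions and proves Theorem~\ref{thm:main} by way of the normalization-free Theorem~\ref{thm:precise}. Section~\ref{sec:cylinder} contains the counterexample.

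\section{Preliminaries and background}\label{sec:prelim}

\subsection{The hyperbolic plane}\label{sec:plane}
We use the disk model, with area element $dx$ and Poisson kernel
\[
p(x,b)=\frac{1-|x|^2}{|x-b|^2},\qquad x\in\HH,\ b\in\Sp .
\]
A unit vector is determined by its base point $x$ and its forward endpoint $b$, so $S\HH=\HH\times\Sp$. The fields $X$ and $U$ are invariant under $\mathrm{PSL}(2,\R)$ and tangent to each $\HH\times\{b\}$. In a half-plane coordinate $\zeta=\xi+i\eta$ with $b=\infty$ they are $X=\eta\partial_\eta$ and $U=\eta\partial_\xi$. We denote the flow of $U$ by $h_a$.

For $b\neq b'$ let $\gamma_{b,b'}(t)\in S\HH$ be the orbit of $X$ from $b'$ to $b$ which is closest to the origin at $t=0$. The map $(b,b',t)\mapsto\gamma_{b,b'}(t)$ is a diffeomorphism from $(\TT\setminus\text{diagonal})\times\R$ onto $S\HH$. Choose $\zeta$ such that $b=\infty$, $b'=0$, and $\gamma_{b,b'}(0)$ is based at $i$. Writing $\zeta=e^t(\sinh\rho+i)$ gives coordinates $(t,\rho)\in\R^2$ on $\HH\times\{b\}$, in which
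\begin{gather}
(x,b)=h_{\sinh\rho}\big(\gamma_{b,b'}(t)\big),\qquad dx=\cosh\rho\,dt\,d\rho,\label{eq:coord}\\
X=\partial_t-\tanh\rho\,\partial_\rho,\qquad U=\frac1{\cosh\rho}\,\partial_\rho,\label{eq:fields}\\
p(x,b)=\frac{2e^t}{|b-b'|},\qquad p(x,b')=\frac{2e^{-t}}{|b-b'|\cosh^2\rho}.\label{eq:poisson}
\end{gather}
Indeed, the two Poisson kernels are constant multiples of $\eta$ and $\eta/|\zeta|^2$, and both equal $2/|b-b'|$ at the point of the geodesic closest to the origin. Our weight is
\begin{equation}\label{eq:w}
w(x,b,b'):=\tfrac14|b-b'|^2\,p(x,b)\,p(x,b').
\end{equation}
It is smooth on all of $\HH\times\TT$, and it equals $\cosh^{-2}\rho$ when $b\neq b'$.

\subsection{The quotient}\label{sec:quotient}
We define the norms $\norm{\cdot}_{H^\ell}$ on $S\HH$ and $S\XG$ by summing the squared $L^2$-norms of all derivatives of order at most $\ell$ along a fixed invariant frame. Distributions $v$ on $S\XG$ correspond to $\Gamma$-invariant distributions $\tilde v$ on $S\HH$, and likewise for functions. Given a compact set $\sC\subset S\XG$, choose $\chi\in\CT(S\HH)$ whose $\Gamma$-translates sum to $1$ over $\sC$. For $u$ supported in $\sC$ we then have
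\begin{equation}\label{eq:descent}
v(u)=\tilde v(\chi\tilde u),\qquad \norm{\chi\tilde u}_{H^k}\leq\mathrm{const}\cdot\norm{u}_{H^k}.
\end{equation}

\subsection{Boundary values}
Let $s\notin\R$. Every solution of $\Delta\tilde\phi=s(1-s)\tilde\phi$ on $\HH$ of at most exponential growth has the form
\[
\tilde\phi(x)=T_\phi\big(p(x,\cdot)^s\big)
\]
for a unique $T_\phi\in\mathcal D'(\Sp)$ \cite{Hel74,vdBS87}. Lifts of resonant states have such growth \cite{GHW18}. These two facts serve only to define the objects below. For $\Gamma$-invariant $\tilde\phi$, uniqueness and the identity $p(gx,gb)=p(x,b)\,p(g0,gb)$ give
\begin{equation}\label{eq:equiv}
T_\phi\big(p(gx,\cdot)^s\psi\big)=T_\phi\big(p(x,\cdot)^s\,\psi\circ g\big),\qquad g\in\Gamma,\ \psi\in C^\infty(\Sp).
\end{equation}

\section{Wigner and Patterson-Sullivan distributions}\label{sec:WPS}

In this section $\phi,\phi'$ are resonant states at
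\begin{equation}\label{eq:range}
s=q+ir,\qquad s'=q'-ir,\qquad \tfrac12-C\leq q,q'\leq\tfrac12,\qquad r\geq1 .
\end{equation}
We put $\sigma=\overline{s'}=q'+ir$ and $\tau=T_\phi\otimes\overline T_{\phi'}\in\mathcal D'(\TT)$, and we drop the subscripts of $W$ and $\PS$. The constants in $\lesssim$ and $\asymp$ may depend on $\Gamma$, $C$, the Sobolev orders and the compact sets. They do not depend on $s$, $s'$, the states, the test function or the index $n\in\N_0$ below.

The function $\cc$ from \eqref{eq:Dc} has no zeros or poles off the real axis. Stirling's formula gives $\cc(z)=(\pi z)^{-1/2}(1+\Oh(|z|^{-1}))$ for $\Re z\geq\frac12-C$, $\Im z\geq1$. Hence
\begin{equation}\label{eq:stirling}
\cc(\sigma)=c\,r^{-1/2}\big(1+\Oh(r^{-1})\big),\qquad |\cc(\sigma+n)|\asymp(r+n)^{-1/2}.
\end{equation}

\subsection{Wigner distributions}
Zelditch's quantization acts on $\phi$ by
\[
\Op(u)\phi(x)=T_\phi\big(\tilde u(x,\cdot)\,p(x,\cdot)^s\big),
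\]
which is a $\Gamma$-invariant function of $x$ by \eqref{eq:equiv}. Since the complex conjugate of $\tilde\phi'(x)$ is $\overline T_{\phi'}(p(x,\cdot)^\sigma)$, the $\Gamma$-invariant lift of $W$ is
\begin{equation}\label{eq:W}
\widetilde W(f)=\tau\Big(\int_{\HH}f(x,b)\,p(x,b)^s\,p(x,b')^\sigma\,dx\Big),\qquad f\in\CT(S\HH).
\end{equation}

\subsection{Patterson-Sullivan distributions}
Replacing the integral over $\HH$ by $\pi$ times the integral over the geodesic from $b'$ to $b$ gives the weighted Radon transform. By \eqref{eq:poisson} it is
\begin{equation}\label{eq:radon}
\Rad f(b,b'):=\pi\Big(\frac2{|b-b'|}\Big)^{s+\sigma}\int_\R f\big(\gamma_{b,b'}(t)\big)\,e^{(s-\sigma)t}\,dt .
\end{equation}
This function vanishes near the diagonal and extends by zero to an element of $C^\infty(\TT)$. The Patterson-Sullivan distribution is the one with lift $\widetilde{\PS}(f):=\tau(\Rad f)$.

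\begin{rem}[Conventions]
This is the Radon transform description of \cite[Sec.~4.2.2]{DP}, on which the proof in \cite{DP} is based. The constant $c$ is computed there from the measure $\pi^{-1}da$ along horocycles. Compatibility with $dx$ then forces the measure $\pi\,dt$ in \eqref{eq:radon}; the different multiple of $dt$ mentioned in \cite[Sec.~2]{DP} would change $c$ by a positive factor. If the fibers of $S\XG$ are given mass one, our $\PS$ is the product of the Ruelle states of $\phi$ and $\overline{\phi'}$, with $\phi$ attached to the forward endpoint as in $\Op$ \cite[Prop.~1.1]{AZ12}, \cite{GHW21}. Attaching $\phi$ to the backward endpoint composes $\PS$ with the antipodal map. The counterexample in Section~\ref{sec:cylinder} is independent of these choices.
\end{rem}

\subsection{Interpolation between the two distributions}
For $n\in\N_0$ define operators $\J_n:\CT(S\HH)\to C^\infty(\TT)$ by
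\begin{equation}\label{eq:Jn}
\J_nf(b,b'):=\frac1{\cc(\sigma+n)}\int_{\HH}f(x,b)\,p(x,b)^s\,p(x,b')^\sigma\,w(x,b,b')^n\,dx .
\end{equation}
Thus $\widetilde W=\cc(\sigma)\,\tau\circ\J_0$. For $b\neq b'$, the coordinates \eqref{eq:coord} and \eqref{eq:poisson} turn \eqref{eq:Jn} into
\begin{equation}\label{eq:convolution}
\J_nf(b,b')=\int_\R\kappa_{\sigma+n}(\rho)\,\Rad(f\circ h_{\sinh\rho})(b,b')\,d\rho,\qquad \kappa_z(\rho):=\frac{(\cosh\rho)^{1-2z}}{\pi\,\cc(z)}.
\end{equation}
By the beta integral, $\int_\R\kappa_z\,d\rho=1$ when $\Re z>\frac12$.

\begin{lem}\label{lem:recursion}
For all $n\in\N_0$ and $f\in\CT(S\HH)$,
\[
\J_nf-\J_{n+1}f=(2\sigma+2n-1)^{-2}\,\J_n(Df).
\]
\end{lem}

\begin{proof}
Both sides are continuous on $\TT$, so we may assume $b\neq b'$. Put
\[
F_f(\rho):=\Rad(f\circ h_{\sinh\rho})(b,b')=\pi\Big(\frac2{|b-b'|}\Big)^{s+\sigma}\int_\R f(t,\rho)\,e^{(s-\sigma)t}\,dt .
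\]
Then $F_f\in\CT(\R)$. By \eqref{eq:fields} and an integration by parts in $t$,
\[
F_{(X+s-\sigma)f}=-\tanh\rho\;F_f',\qquad F_{Uf}=\frac{F_f'}{\cosh\rho}.
\]
Since $\tanh^2\rho+\cosh^{-2}\rho=1$, it follows that $F_{Df}=F_f''$. Next, the identities
\[
(\cosh^{-\nu})''=\nu^2\cosh^{-\nu}-\nu(\nu+1)\cosh^{-\nu-2},\qquad \cc(z+1)=\frac{2z-1}{2z}\,\cc(z),
\]
with $\nu=2z-1$, give $\kappa_z''=(2z-1)^2(\kappa_z-\kappa_{z+1})$. Apply \eqref{eq:convolution} to $Df$ and integrate by parts twice.
\end{proof}

\begin{lem}\label{lem:limit}
Let $k\in\N_0$, and let $f\in\CT(S\HH)$ be supported in a fixed compact set $\mathcal C$. Then
\[
\norm{\J_nf}_{H^k(\TT)}\lesssim r^{k+1/2}\norm{f}_{H^k},
\]
and $\J_nf\to\Rad f$ in $H^k(\TT)$ as $n\to\infty$, for fixed $s$ and $\sigma$.
\end{lem}

\begin{proof}
On the set where $\gamma_{b,b'}(t)\in\mathcal C$, both $|t|$ and $|b-b'|^{-1}$ are bounded. Differentiating \eqref{eq:radon} and using the Cauchy-Schwarz inequality gives
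\begin{equation}\label{eq:Rbound}
\norm{\Rad f}_{H^k(\TT)}\lesssim r^k\norm{f}_{H^k}.
\end{equation}
By \eqref{eq:w} we have $w\asymp|b-b'|^2$ for $(x,b)\in\mathcal C$. So there are $\delta,R>0$, depending only on $\mathcal C$, such that for $(x,b)\in\mathcal C$
\[
w\leq\tfrac12\ \text{ on }\Omega_1:=\{|b-b'|<\delta\},\qquad |\rho|\leq R\ \text{ on }\Omega_2:=\{|b-b'|>\delta\}.
\]
It suffices to prove both claims in $H^k(\Omega_1)$ and in $H^k(\Omega_2)$.

On $\Omega_1$ we have $\Rad f=0$, because $w=1$ along the geodesic. Differentiating \eqref{eq:Jn} and using \eqref{eq:stirling} gives
\[
\norm{\J_nf}_{H^k(\Omega_1)}\lesssim(r+n)^{1/2}\,r^k\,(1+n)^k\,2^{-n}\,\norm{f}_{H^k},
\]
which implies both claims.

On $\Omega_2$ the integral \eqref{eq:convolution} runs over $[-R,R]$. There the map $\rho\mapsto\Rad(f\circ h_{\sinh\rho})\in H^k(\TT)$ is continuous and of norm $\lesssim r^k\norm{f}_{H^k}$, by \eqref{eq:Rbound} for a larger compact set. Moreover,
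\[
\int_{-R}^R|\kappa_{\sigma+n}|\,d\rho\lesssim(r+n)^{1/2}\int_{-R}^R\cosh^{-2n}\rho\,d\rho\lesssim\Big(\frac{r+n}{1+n}\Big)^{1/2}\leq r^{1/2}.
\]
This proves the bound. For large $n$ the kernel $\kappa_{\sigma+n}$ has integral $1$, and $\int_{|\rho|>\varepsilon}|\kappa_{\sigma+n}|\,d\rho\to0$ for each $\varepsilon>0$. The kernels thus form an approximate identity, and $\J_nf\to\Rad f$.
\end{proof}

\subsection{Proof of main results}

\begin{thm}\label{thm:precise}
Let $s,s'$ satisfy \eqref{eq:range}, and let $k\in\N_0$ be such that $\tau\in H^{-k}(\TT)$. Then $W,\PS\in H^{-k}_{\mathrm{loc}}(S\XG)$, and \eqref{eq:product} holds. For every compact set $\sC\subset S\XG$ and every $m\in\N_0$,
\[
\norm{W-\cc(\sigma)\PS}_{H^{-k-2m}_\sC}\lesssim\min\Big\{r^{-1}\norm{W}_{H^{-k}_\sC},\ r^{-3/2}\norm{\PS}_{H^{-k}_\sC}\Big\}+r^{k-m}\norm{\tau}_{H^{-k}(\TT)}.
\]
\end{thm}

\begin{proof}
The distribution $\tau\circ\J_0=\widetilde W/\cc(\sigma)$ is $\Gamma$-invariant, and $D$ commutes with $\Gamma$. By Lemma~\ref{lem:recursion}, every $\tau\circ\J_n$ is therefore $\Gamma$-invariant. It descends to a distribution $V_n$ on $S\XG$, and
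\begin{equation}\label{eq:V}
V_0=W/\cc(\sigma),\qquad V_n(u)-V_{n+1}(u)=(2\sigma+2n-1)^{-2}\,V_n(Du).
\end{equation}
By Lemma~\ref{lem:limit}, $V_n$ converges weakly to $V_\infty:=\PS$. This proves \eqref{eq:product}.

Write $|v|_m:=\norm{v}_{H^{-k-2m}_\sC}$, which is non-increasing in $m$. Lemma~\ref{lem:limit} and \eqref{eq:descent} give
\begin{equation}\label{eq:apriori}
|V_n|_0\lesssim r^{k+1/2}\norm{\tau}_{H^{-k}(\TT)},\qquad 0\leq n\leq\infty .
\end{equation}
As $\sC$ is arbitrary, $W$ and $\PS$ lie in $H^{-k}_{\mathrm{loc}}$.

Now consider the diameter of the sequence,
\[
E_m:=\sup_{0\leq n,n'\leq\infty}|V_n-V_{n'}|_m ,
\]
and let $P$ be either $V_0$ or $V_\infty$. Then $|V_n|_m\leq|P|_0+E_m$ for all $n$. The operator $D$ has order two and does not enlarge supports. Its coefficients are uniformly bounded, because $|s-\sigma|=|q-q'|\leq C$. Since $|2\sigma+2n-1|\asymp r+n$, summing \eqref{eq:V} gives
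\[
E_{m+1}\lesssim\sum_{n=0}^\infty\frac{|V_n|_m}{(r+n)^2}\leq\frac2r\,\big(|P|_0+E_m\big).
\]
By induction on $m$ and \eqref{eq:apriori},
\[
|V_0-V_\infty|_m\leq E_m\lesssim r^{-1}|P|_0+r^{k+1/2-m}\norm{\tau}_{H^{-k}(\TT)}.
\]
Multiply by $|\cc(\sigma)|\asymp r^{-1/2}$. The two choices of $P$ give the two entries of the minimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The regularity statement is contained in Theorem~\ref{thm:precise}. For the finitely many $j$ with $r_j<1$ it follows directly by differentiating \eqref{eq:W} and \eqref{eq:radon}.

For the estimates, take $m=k+N_0+N$ in Theorem~\ref{thm:precise}. Then $k+2m=\ell$, and the last term is $\Oh(r_j^{-N})$ by \eqref{eq:moderate}. It remains to replace $\cc(\sigma)$ by $c\,r^{-1/2}$. Dropping the index $j$, put $\lambda=c\,r^{-1/2}/\cc(\sigma)$, which is $1+\Oh(r^{-1})$ by \eqref{eq:stirling}. Then
\begin{align*}
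W-c\,r^{-1/2}\PS&=\big(W-\cc(\sigma)\PS\big)+(1-\lambda)\,\cc(\sigma)\,\PS\\
&=\lambda\big(W-\cc(\sigma)\PS\big)+(1-\lambda)\,W .
\end{align*}
The first line gives \eqref{eq:main1} and the second gives \eqref{eq:main2}. The statement for test functions follows from $|v(u)|\leq\norm{v}_{H^{-\ell}_\sC}\norm{u}_{H^\ell}$.
\end{proof}

\section{The hyperbolic cylinder}\label{sec:cylinder}

We now justify the claims of Section~\ref{sec:order}. Use a half-plane coordinate $\zeta=\xi+i\eta$ in which $i$ corresponds to the origin of the disk, so that $p(\zeta,\infty)=\eta$. Let $\Gamma$ be generated by $\zeta\mapsto e^L\zeta$ with $L>0$, and put
\[
r_j=2\pi j/L,\qquad s_j=ir_j,\quad s_j'=-ir_j,\qquad \phi_j=\eta^{ir_j},\quad\phi_j'=\eta^{-ir_j}.
\]
These functions are $\Gamma$-invariant, and we may take any $C\geq\frac12$.

\begin{prop}\label{prop:cylinder}
The functions $\phi_j,\phi_j'$ are resonant states at $s_j,s_j'$, and the sequence is moderately $H^{-k}$-normalized for every $k\geq2$. For every such $k$ the following holds, even if arbitrary compact sets depending on $\sC$ and $N$ are allowed on the right-hand sides.
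\begin{enumerate}
\item There is a compact set $\sC$ for which \eqref{eq:main1} fails whenever $N>\ell$.
\item For $\ell=k$ and $N=k+1$, there is a compact set $\sC$ for which \eqref{eq:main2} fails.
\end{enumerate}
\end{prop}

\begin{proof}
The resolvent kernel of $\HH$ is \cite[Ch.~4]{Bor16}
\[
G_s(\zeta,\zeta')=\frac{B(s,s)}{4\pi}\,Q^{-s}\,{}_2F_1(s,s;2s;Q^{-1}),\qquad Q=\frac{|\zeta-\overline{\zeta'}|^2}{4\eta\eta'}.
\]
For $\Re s>\frac12$ the kernel of $\XG$ is $\sum_{n\in\Z}G_s(\zeta,e^{nL}\zeta')$. Up to a factor $1+\Oh(e^{-|n|L})$, the value of $Q$ in the $n$-th term is $e^{|n|L}|\zeta'|^2/(4\eta\eta')$ as $n\to+\infty$ and $e^{|n|L}|\zeta|^2/(4\eta\eta')$ as $n\to-\infty$. Summing two geometric series, we find that the kernel equals
\[
\frac{4^sB(s,s)}{4\pi}\cdot\frac{(\eta\eta')^s\big(|\zeta|^{-2s}+|\zeta'|^{-2s}\big)}{e^{sL}-1}
\]
plus a term that is holomorphic for non-real $s$ with $\Re s>-1$. So $s=\pm ir_j$ is a simple pole, and the range of its residue is spanned by $\eta^s$ and $(\eta/|\zeta|^2)^s$. Thus $\phi_j$ and $\phi_j'$ are resonant states.

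All boundary values equal the Dirac mass $\delta_\infty$. Hence $\tau=\delta_{(\infty,\infty)}$ is independent of $j$ and lies in $H^{-k}(\TT)$ for $k\geq2$. It is supported on the diagonal, so \eqref{eq:radon} and \eqref{eq:W} give
\[
\PS_j=0,\qquad W_j(u)=\int_{\XG}u(\zeta,\infty)\,\eta^{2ir_j}\,dx .
\]
Choose $0\leq u_0\in\CT(S\XG)$ with $u_0(\cdot,\infty)\not\equiv0$. Let $\sC_0=\supp u_0$ and $u_j=\eta^{-2ir_j}u_0$. Then $W_j(u_j)$ is a positive constant and $\norm{u_j}_{H^\ell}=\Oh(r_j^\ell)$. Therefore
\begin{equation}\label{eq:lower}
\norm{W_j}_{H^{-\ell}_{\sC_0}}\gtrsim r_j^{-\ell}\qquad\text{for every }\ell\in\N_0 .
\end{equation}
Since $\PS_j=0$, the estimate \eqref{eq:main1} says that this norm is $\Oh(r_j^{-N})$. This proves (1).

Suppose that \eqref{eq:main2} held with $\ell=k$ and $N=k+1$ for all compact sets. Applying it $k+1$ times, starting from $\sC_0$, gives a compact set $\mathscr K$ with
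\[
\norm{W_j}_{H^{-k}_{\sC_0}}=\Oh\big(r_j^{-k-1}\norm{W_j}_{H^{-k}_{\mathscr K}}\big)+\Oh(r_j^{-k-1}).
\]
For $u$ supported in $\mathscr K$ we have $|W_j(u)|\lesssim\sup|u|\lesssim\norm{u}_{H^2}$ by Sobolev embedding. So the right-hand side is $\Oh(r_j^{-k-1})$, which contradicts \eqref{eq:lower}. This proves (2).
\end{proof}

\end{document}
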